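\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{corollary}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[Thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\hyp}{\mathbb{H}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator\Hess{Hess}
\DeclareMathOperator\sect{Sect}
\DeclareMathOperator\Vol{Vol}
\DeclareMathOperator\Area{Area}
\DeclareMathOperator\tr{tr}

\begin{document}
\title[Asymptotic Plateau problem for discs]{On the asymptotic Plateau problem for minimal discs in a Hadamard manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53A10, 53C42, 49Q05, 58J32}
\keywords{minimal disc, asymptotic Plateau problem, Hadamard manifold, barrier at infinity}

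\begin{abstract}
We solve the asymptotic Plateau problem for discs in arbitrary codimension. Let $M$ be a Cartan-Hadamard manifold of dimension $n\ge3$ such that
\[
-Ce^{\lambda d(o,x)}\le\sect_x\le-1
\]
for a point $o\in M$ and constants $C>0$ and $\lambda<4$. We prove that every Jordan curve in the sphere at infinity bounds a proper, possibly branched, disc of least area, whose conformal parametrization maps the unit circle homeomorphically onto the curve. If $n=3$, the disc can be taken embedded. This follows from a compactness theorem for discs of small mean curvature, which needs no area bound and fails for every $\lambda>4$. For $n\ge4$, the best previous existence theorem required the curve to be rectifiable and the metric to be comparable with a rotationally symmetric one (see \cite{RTo}).
\end{abstract}
\maketitle

\section{Introduction}\label{SecIntro}

The subject of this paper is Plateau's problem for surfaces of disc type whose boundary is prescribed at infinity. The ambient space $M$ is a Cartan-Hadamard manifold of dimension $n\ge3$, that is, a complete simply connected Riemannian manifold of non-positive sectional curvature. We write $M(\infty)$ for its sphere at infinity and give $\bar M=M\cup M(\infty)$ the cone topology, in which it is a closed ball \cite{EO}. We fix $o\in M$ and put $\rho=d(o,\cdot)$. Let $\D\subset\C$ be the open unit disc and $S^1=\partial\D$. The \emph{asymptotic Plateau problem for discs} reads as follows. Given a Jordan curve $\Gamma\subset M(\infty)$, is there a conformal harmonic map $\D\to M$ with a continuous extension $\bar\D\to\bar M$ that takes $S^1$ homeomorphically onto $\Gamma$?

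We shall allow the surfaces to have some mean curvature. Let $0\le\kappa<1$. By a \emph{$\kappa$-disc} we mean a continuous map $u\colon\bar\D\to\bar M$ whose restriction to $\D$ is a smooth map into $M$ satisfying
\begin{equation}\label{kdisc}
|\partial_1u|=|\partial_2u|,\qquad\langle\partial_1u,\partial_2u\rangle=0,\qquad|\tau(u)|\le2\kappa|\partial_1u|^2.
\end{equation}
Here $\tau(u)=\nabla_1\partial_1u+\nabla_2\partial_2u$ is the tension field. Thus the mean curvature vector has length at most $\kappa$ wherever $du\ne0$. A $0$-disc is called a \emph{minimal disc}. We say that $u$ \emph{spans} a Jordan curve $\Gamma\subset\bar M$ if $u|S^1$ is a homeomorphism onto $\Gamma$. If in addition $\Gamma\subset M(\infty)$, then $u\colon\D\to M$ is proper, and so the surface is complete. We say that $u$ has \emph{least area} if, for each $r<1$, its restriction to $\bar\D_r=\{|z|\le r\}$ minimizes area among all Lipschitz maps $\bar\D_r\to M$ with the same boundary values.

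The study of minimal varieties with boundary at infinity goes back to Anderson \cite{An1}, who found area minimizing currents of any codimension in the hyperbolic space $\hyp^n$. Variable curvature was treated by Bangert and Lang \cite{BL}, by Lang \cite{La}, and by Casteras, Holopainen, and Ripoll \cite{CHR2}. Recently Wood \cite{Wo} has dealt with conformally compact asymptotically locally hyperbolic manifolds. These works use currents or flat chains and do not control the topology of the solution; see \cite{Co1} for a survey. For discs, the basic result is again due to Anderson.

\begin{Thm}\cite{An2}\label{ThmAn}
Every Jordan curve in $\hyp^3(\infty)$ is the asymptotic boundary of a complete embedded least area plane in $\hyp^3$.
\end{Thm}

Gabai \cite{Ga} and Soma \cite{So} extended Theorem~\ref{ThmAn} to metrics lifted from closed hyperbolic $3$-manifolds, and Coskunuzer \cite{Co2} extended it to surfaces of constant mean curvature $H\in(-1,1)$ in $\hyp^3$. Their arguments rest on embeddedness and on separation properties of surfaces in a $3$-manifold. The closest result we know of in higher dimensions is the following theorem of Ripoll and Tomi. In it, $k^+(s)$ and $k^-(s)$ are the largest and the smallest radial sectional curvature on $\partial B(o,s)$, and $\bar M$ is identified with a closed Euclidean ball by suitable polar coordinates at $o$.

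\begin{Thm}\cite[Theorem 1]{RTo}\label{ThmRT}
Suppose that there is a continuous non-increasing function $k_0<0$ such that
\begin{equation}\label{RTcond}
k^+\le k_0\quad\text{and}\quad\int_0^\infty\frac{k_0(s)-k^-(s)}{\sqrt{-k_0(s)}}\,ds<\infty.
\end{equation}
Then, for every rectifiable Jordan curve $\Gamma\subset M(\infty)$, there is a proper, possibly branched, minimal immersion $u\colon\D\to M$ of class $W^{1,2}(\D,\R^n)$ whose Sobolev trace parametrizes $\Gamma$ monotonically. If $n=3$, then $u$ is an embedding.
\end{Thm}

Both \eqref{RTcond} and the rectifiability of $\Gamma$ serve to bound the areas of approximating discs by means of the monotonicity formula. Condition \eqref{RTcond} makes $M$ bi-Lipschitz equivalent to a rotationally symmetric manifold, and it fails already for the complex hyperbolic plane. Rectifiability rules out, for instance, the limit sets of quasi-Fuchsian surface groups that are not Fuchsian. Our first result needs neither assumption.

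\begin{Thm}\label{thm1}
Let $M$ be a Cartan-Hadamard manifold of dimension $n\ge3$. Suppose that
\begin{equation}\label{curv}
-Ce^{\lambda\rho(x)}\le\sect_x(P)\le-1
\end{equation}
for all $x\in M$ and all planes $P\subset T_xM$, where $C>0$ and $0\le\lambda<4$. Then every Jordan curve $\Gamma\subset\bar M$ is spanned by a minimal disc $u$ of least area. If $n=3$ and $\Gamma\subset M(\infty)$, then $u$ can be chosen to be injective on $\bar\D$ and a smooth embedding on $\D$.
\end{Thm}

In particular, the problem is solvable for all Jordan curves on all Cartan-Hadamard manifolds of pinched negative curvature. As far as we know, this is new even for $\hyp^4$, and for smooth curves in the case of the complex hyperbolic plane. The curve may also lie partly or entirely in $M$, and it need not bound any disc of finite area. We note that \eqref{RTcond} allows the curvature to decay arbitrarily fast, so that neither of the conditions \eqref{RTcond} and \eqref{curv} implies the other.

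The lower bound in \eqref{curv} is used only through the growth condition
\begin{equation}\label{V}
\Vol B(o,r)\le\exp\bigl(C_0e^{\sigma r}\bigr)\quad\text{for all }r>0,\tag{V}
\end{equation}
where $C_0$ and $\sigma$ are positive constants. By Example~\ref{ex1} below, \eqref{curv} implies \eqref{V} for every $\sigma>\lambda/2$. We call a map $\varphi\colon S^1\to S^1$ \emph{monotone} if $\varphi(e^{it})=e^{i\theta(t)}$ for a continuous non-decreasing function $\theta$ with $\theta(t+2\pi)=\theta(t)+2\pi$. Uniform convergence in $\bar M$ refers to any metric inducing the cone topology. Theorem~\ref{thm1} will be deduced from the following compactness theorem, which is our main result.

\begin{Thm}\label{ThmMain}
Let $M$ be a Cartan-Hadamard manifold with $\sect\le-1$ that satisfies \eqref{V} for some $\sigma<2$, and let $0\le\kappa<1$. Suppose that continuous maps $\gamma_j\colon S^1\to\bar M$ converge uniformly to an injective map $\gamma$, and that $u_j$ are $\kappa$-discs with $u_j|S^1=\gamma_j\circ\varphi_j$, where each $\varphi_j$ is monotone. Then there are conformal automorphisms $m_j$ of $\D$ such that a subsequence of $u_j\circ m_j$ converges uniformly on $\bar\D$ to a map $u\colon\bar\D\to\bar M$. Moreover, $u(\D)\subset M$, the convergence is $C^1$ on compact subsets of $\D$, and $u|S^1$ is a homeomorphism onto $\gamma(S^1)$.
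\end{Thm}

The discs $u_j$ are not assumed to be minimizing, stable, or embedded, and nothing is assumed about their areas. Hence the theorem applies equally well to surfaces of prescribed mean curvature.

\begin{corollary}\label{corH}
Let $M$ be as in Theorem~\ref{ThmMain}, oriented and of dimension $3$, and let $H\in C^\infty(M)$ satisfy $\kappa:=\sup|H|<1$. Then every Jordan curve in $\bar M$ is spanned by a $\kappa$-disc $u$, possibly branched, such that
\begin{equation}\label{Hsys}
\tau(u)=2H(u)\,\partial_1u\times\partial_2u.
\end{equation}
\end{corollary}

If the curvature is pinched, our estimates are independent of the base point. They then determine the large scale geometry of all the discs that span a quasicircle. Here we identify $\hyp^2$ with $\D$ carrying the Poincar\'e metric.

\begin{Thm}\label{thmQI}
Suppose that $-b^2\le\sect\le-1$. Let $\Theta\colon\hyp^2\to M$ be a quasi-isometric embedding with limit curve $\Gamma\subset M(\infty)$, and let $u$ be any $\kappa$-disc spanning $\Gamma$. Then there is a $C$-bi-Lipschitz homeomorphism $\Phi$ of $\hyp^2$ such that $d(u,\Theta\circ\Phi)\le C$. The constant $C$ depends only on $n$, $b$, $\kappa$, and the quasi-isometry constants of $\Theta$. In particular, $u$ is a quasi-isometric embedding.
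\end{Thm}

Benoist and Hulin \cite{BeH} proved that such a map $\Theta$ lies at bounded distance from a harmonic map. Theorems~\ref{thm1} and~\ref{thmQI} show that, after a bi-Lipschitz change of parameter in $\Theta$, the harmonic map can be taken conformal and of least area.

Our method comes from the asymptotic Dirichlet problem. Casteras, Holopainen, and Ripoll \cite{CHR} solved that problem for the minimal graph equation with a barrier at infinity that goes back to Anderson and Schoen \cite{AS} and to Holopainen and V\"ah\"akangas \cite{HoVa}. A crude Lipschitz function attached to a cone is smoothed with a kernel whose width depends on the point of integration and is dictated by the lower curvature bound. The resulting errors are absorbed by the convexity of the distance function, and this works for nonlinear operators as well. We carry out the same plan for an operator that takes the trace of the Hessian on $2$-planes, and so obtain barriers that are superharmonic on all $\kappa$-discs at once. In place of the linear average in \cite{CHR} we use a variable-width version of the soft minimum from convex analysis. The barriers show that the harmonic measure of a disc, seen from one of its points, cannot concentrate near any other point of $\bar M$. With this fact in place of an area bound, we can follow the outline of Douglas's treatment of arbitrary Jordan curves in $\R^n$ \cite{Do}: we pass to a limit of the monotone boundary parametrizations and exclude jumps and intervals of constancy.

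It remains to comment on the exponent in \eqref{curv}. For $\sect\le-1$, the barrier of \cite{CHR} is constructed under the lower bound $-\rho^{-2-\varepsilon}e^{2\rho}$. For our compactness theorem the critical exponent turns out to be $4$.

\begin{Thm}\label{thmSharp}
For every $\lambda>4$ there exist a $3$-dimensional Cartan-Hadamard manifold $M$ with $-Ce^{\lambda\rho}\le\sect\le-1$, a continuous injection $\gamma\colon S^1\to M(\infty)$, and a minimal disc $u$ such that $u|\D$ is a proper embedding and $u|S^1=\gamma\circ\varphi$, where $\varphi$ is monotone and constant on a non-degenerate arc. Consequently, Theorem~\ref{ThmMain} is false for every $\sigma>2$.
\end{Thm}

The manifold is a warped product, in the spirit of the counterexamples of Ancona \cite{Anc} and Borb\'ely \cite{Bor} for the asymptotic Dirichlet problem. We do not decide the case $\lambda=4$. Nor do we claim that the exponent is optimal for mere existence, since the curve in our example also bounds a totally geodesic plane.

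\section{Preliminaries}\label{sec_preli}

From now on $\sect\le-1$, and $\kappa\in[0,1)$ is fixed. We write $d_y=d(y,\cdot)$ and denote the geodesic segment from $x$ to $y$ by $[x,y]$. For a function $f$ of class $C^2$ near $x\in M$, put
\[
\cL[f](x)=\min_P\bigl(\tr_P\Hess f-2\kappa|(\nabla f)^\perp|\bigr),
\]
where $P$ runs over the $2$-planes in $T_xM$ and $\perp$ denotes the component orthogonal to $P$. The tension field of a conformal map is orthogonal to the image of its differential. Hence every $\kappa$-disc $u$ satisfies
\begin{equation}\label{chain}
\Delta(f\circ u)=\sum_{i=1}^2\Hess f(\partial_iu,\partial_iu)+\langle\nabla f,\tau(u)\rangle\ge|\partial_1u|^2\,\cL[f]\circ u.
\end{equation}
If $t=|(\nabla d_y)^\perp|$, the Hessian comparison theorem gives
\begin{equation}\label{hess}
\tr_P\Hess d_y\ge(1+t^2)\coth d_y
\end{equation}
in $M\setminus\{y\}$. Since $1+t^2-2\kappa t\ge1-\kappa^2$, it follows that
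\begin{equation}\label{Ldist}
\cL[d_y]\ge1-\kappa^2.
\end{equation}

A continuous function $w\colon M\to[0,1]$ will be called a \emph{supersolution} if, in the open set $\{w<1\}$, it is of class $C^2$ and satisfies $\cL[-w]\ge0$. Let $\omega_z$ be the harmonic measure on $S^1$ with pole $z\in\D$. To a $\kappa$-disc $u$ we associate the probability measures
\[
\mu_{u,z}=(u|S^1)_*\omega_z,\qquad z\in\D,
\]
on $\bar M$. We shall use barriers only through the following comparison principle.

\begin{Lem}\label{lem_comp}
Let $U\subset\bar M$ be open and let $w$ be a supersolution with $w=1$ in $U\cap M$. Then $\mu_{u,z}(U)\le w(u(z))$ for every $\kappa$-disc $u$ and every $z\in\D$.
\end{Lem}

\begin{proof}
By \eqref{chain}, $w\circ u$ is superharmonic where it is less than $1$. At the other points it attains its maximum and trivially satisfies the mean value inequality. So it is superharmonic in $\D$. Let $\chi\colon S^1\to[0,1]$ be continuous and supported in the open set $S^1\cap u^{-1}(U)$. Then $\liminf_{z\to\zeta}w(u(z))\ge\chi(\zeta)$ for all $\zeta\in S^1$, and the minimum principle gives $w(u(z))\ge\int\chi\,d\omega_z$. Now take the supremum over $\chi$.
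\end{proof}

\begin{Lem}\label{lem_schwarz}
Every $\kappa$-disc is $(1-\kappa^2)^{-1/2}$-Lipschitz on $\D$ with respect to the Poincar\'e metric of curvature $-1$.
\end{Lem}

\begin{proof}
Where $du\ne0$, let $B$ be the second fundamental form of the surface, written in an orthonormal frame. By the Gauss equation, the curvature of $|\partial_1u|^2|dz|^2$ is at most
\[
-1+\langle B_{11},B_{22}\rangle\le-1+\tfrac14|B_{11}+B_{22}|^2\le-(1-\kappa^2).
\]
The assertion is now Ahlfors' form of the Schwarz lemma \cite{Ah1}, in which the conformal factor is allowed to vanish.
\end{proof}

Next we record two consequences of the comparison of triangles in $M$ with triangles in $\hyp^2$; see \cite{BrH}. First, each side of a geodesic triangle lies within distance $1$ of the union of the other two. Second, the angle at $x$ between points $y,y'\ne x$ satisfies
\begin{equation}\label{angle}
\sin^2\bigl(\tfrac12\sphericalangle_x(y,y')\bigr)\le e^{d(y,y')-d(x,y)-d(x,y')}.
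\end{equation}
Indeed, consider a hyperbolic triangle with sides $a,b,c$ and half-perimeter $s$. For the angle opposite to $c$, the left-hand side equals
\[
\frac{\sinh(s-a)}{\sinh b}\cdot\frac{\sinh(s-b)}{\sinh a},
\]
and each factor is at most $e^{s-a-b}$.

For a unit vector $v\in T_qM$, let $U(v)\subset\bar M\setminus\{q\}$ be the open cone of points that are seen from $q$ at an angle less than $\pi/2$ from $v$. Let $Q(v)$ be the closure of $U(v)\cap M$ in $M$. By the convexity of distance functions, $q$ is a nearest point of $Q(v)$ to $\exp_q(-Tv)$ for every $T>0$.

A non-empty closed set $Q\subset M$ is \emph{$L$-quasiconvex} if every segment with end points in $Q$ lies within distance $L$ of $Q$. The sets $Q(v)$ are star-shaped, and hence $1$-quasiconvex.

\begin{Lem}\label{lem_proj}
Let $Q$ be $L$-quasiconvex, let $x\in M\setminus Q$, let $p\in Q$ be a nearest point to $x$, and put $\ell=d(x,p)$. Then, for all $y\in Q$,
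\[
d(x,y)\ge\ell+d(p,y)-2L-6\quad\text{and}\quad\sin\bigl(\tfrac12\sphericalangle_x(p,y)\bigr)\le e^{L+3-\ell}.
\]
\end{Lem}

\begin{proof}
If $\ell\le L+2$, the first inequality follows from $d(x,y)\ge d(p,y)-\ell$. Otherwise let $q\in[x,p]$ be the point with $d(q,p)=L+2$. Then $d(q,Q)=L+2$, so that $d(q,[p,y])\ge2$ and therefore $d(q,[x,y])\le1$. Consequently
\[
d(x,y)\ge d(x,q)+d(q,y)-2\ge(\ell-L-2)+\bigl(d(p,y)-L-2\bigr)-2.
\]
The second inequality follows from the first and \eqref{angle}.
\end{proof}

Finally, we check \eqref{V} in the settings of Theorems~\ref{thm1} and~\ref{thmQI}.

\begin{example}\label{ex1}
Suppose that $\sect\ge-Ce^{\lambda\rho}$, where $\lambda\ge0$. Bishop's volume comparison theorem, applied in $B(o,r)$, gives
\[
\Vol B(o,r)\le c(n)\,r^n\exp\bigl((n-1)\sqrt C\,re^{\lambda r/2}\bigr).
\]
Thus \eqref{V} holds for every $\sigma>\lambda/2$. A lower bound of the same form for the Ricci curvature would suffice.
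\end{example}

\begin{example}\label{ex2}
If $\sect\ge-b^2$, the same estimate shows that \eqref{V} holds with $\sigma=1$ and $C_0=C_0(n,b)$ for every choice of the point $o$.
\end{example}

\section{Construction of a barrier}\label{sec_barrier}

In this section we assume \eqref{V} with $\sigma<2$ and set $\alpha=(2+\sigma)/4$, so that
\[
\sigma<2\alpha<2.
\]
By the \emph{data} we mean $n,C_0,\sigma$, and $\kappa$. Let $Q\subset M$ be a $1$-quasiconvex set. We look for a supersolution that equals $1$ on $Q$ and is small far from $Q$, with estimates that do not depend on $Q$.

We start from the crude function
\begin{equation}\label{crude}
\tilde h(x)=\min_{y\in Q}g_y(x),\qquad g_y(x)=d(x,y)-\alpha\rho(y).
\end{equation}
The minimum is attained because
\begin{equation}\label{coercive}
g_y(x)\ge(1-\alpha)\rho(y)-\rho(x).
\end{equation}
Clearly $\tilde h\le0$ on $Q$. Each $g_y$ satisfies \eqref{Ldist}, but this property is lost in taking the minimum. We shall recover most of it by smoothing the minimum at a scale that shrinks as $y$ moves to infinity.

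Let $N$ be a maximal subset of $Q$ whose points have mutual distances at least $1$, and put
\[
\beta_y=e^{2\alpha\rho(y)}\ge1,\qquad y\in N.
\]
The balls $B(y,1/2)$, $y\in N$, are disjoint and have at least the Euclidean volume. By \eqref{V}, the number of points $y\in N$ with $k\le\rho(y)<k+1$ is therefore at most $c(n)\exp(C_0e^{\sigma(k+2)})$. Since $\sigma<2\alpha$, we obtain
\begin{equation}\label{sum}
\sum_{y\in N}\beta_y^2e^{-\beta_y}\le c(n)\sum_{k=0}^\infty\exp\bigl(C_0e^{\sigma(k+2)}+4\alpha(k+1)-e^{2\alpha k}\bigr)\le S,
\end{equation}
where $S\in[1,\infty)$ depends only on the data. Define
\[
F(x,s)=\sum_{y\in N}\exp\bigl(\beta_y(s-g_y(x))\bigr),\qquad(x,s)\in M\times\R.
\]

\begin{Lem}\label{lem_h}
For each $x\in M$ there is a unique number $h(x)$ such that $F(x,h(x))=1$. The function $h$ is $1$-Lipschitz in $M$ and of class $C^2$ in $M\setminus N$, and
\begin{equation}\label{hbounds}
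\tilde h-1-\log S\le h\le\tilde h+2.
\end{equation}
\end{Lem}

\begin{proof}
Let $(x,s)$ range over a compact set. By \eqref{coercive}, all but finitely many $y\in N$ satisfy $s-g_y(x)\le-1$ and $d_y(x)\ge1$ on this set. For such $y$, let $y'\in[x,y]$ be the point with $d(x,y')=1$. The function $d_{y'}-d_y$ has a minimum at $x$, and so
\[
0\le\Hess_xd_y\le\Hess_xd_{y'}.
\]
The right-hand side is bounded independently of $x$ and $y$ by compactness. Thus the corresponding terms of $F$ and their derivatives of order at most two are bounded by a constant times $\beta_y^2e^{-\beta_y}$. By \eqref{sum}, $F$ is continuous in $M\times\R$ and of class $C^2$ in $(M\setminus N)\times\R$. Furthermore, $\partial_sF>0$.

Every point of $Q$ lies within distance $1$ of $N$, and $g_y(x)$ is $2$-Lipschitz in $y$. Hence $g_y(x)\le\tilde h(x)+2$ for some $y\in N$, and $F(x,\tilde h(x)+2)\ge1$. On the other hand, for $t=1+\log S$ we have $\beta_yt\ge\beta_y+t-1$, and therefore
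\[
F(x,\tilde h(x)-t)\le\sum_{y\in N}e^{-\beta_yt}\le Se^{1-t}=1.
\]
This proves that $h(x)$ exists, is unique, and satisfies \eqref{hbounds}. The Lipschitz bound follows from $F(x',s-d(x,x'))\le F(x,s)$, and the regularity follows from the implicit function theorem.
\end{proof}

The next lemma is the main estimate. In its proof, the cost $\beta_y$ of the smoothing is balanced by the square of the angle under which $Q$ is seen.

\begin{Lem}\label{lem_main}
There is a constant $c_1$, depending only on the data, such that
\[
\cL[h]\ge1-\kappa^2-c_1e^{-2h}\quad\text{in }M\setminus Q.
\]
\end{Lem}

\begin{proof}
Fix $x\in M\setminus Q$. All sums below are over $N$. Put
\[
e_y=\exp\bigl(\beta_y(h(x)-g_y(x))\bigr),\qquad\pi_y=\frac{\beta_ye_y}{\sum_{y'}\beta_{y'}e_{y'}}.
\]
Then $\sum\pi_y=1$. Since $\sum e_y=1$ and $\beta_y\ge1$, we also have $\pi_y\le\beta_ye_y$. Differentiating the identity $F(\cdot,h)=1$ twice, we find that at $x$
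\begin{align*}
\nabla h&=\sum\pi_y\nabla d_y,\\
\Hess h(X,X)&=\sum\pi_y\Hess d_y(X,X)-\sum\pi_y\beta_y\langle\nabla d_y-\nabla h,X\rangle^2.
\end{align*}
Together with \eqref{Ldist}, these give
\begin{equation}\label{Lh}
\cL[h](x)\ge1-\kappa^2-\sum\pi_y\beta_y|\nabla d_y-\nabla h|^2.
\end{equation}

Let $p\in Q$ be a nearest point to $x$ and let $\ell=d(x,p)$. By Lemma~\ref{lem_proj} with $L=1$, we have $|\nabla d_y-\nabla d_p|\le2e^{4-\ell}$ at $x$ for all $y\in N$. As $\nabla h$ is an average of the vectors $\nabla d_y$, it follows that
\begin{equation}\label{grad}
|\nabla d_y-\nabla h|^2\le16e^{8-2\ell}.
\end{equation}
The first inequality of Lemma~\ref{lem_proj} and $\rho(y)\le\rho(p)+d(p,y)$ yield
\[
g_y(x)\ge g_p(x)+(1-\alpha)d(p,y)-8\ge h(x)+(1-\alpha)d(p,y)-10,
\]
where we used $g_p\ge\tilde h\ge h-2$. Set $R=11/(1-\alpha)$. If $d(p,y)\ge R$, then $e_y\le e^{-\beta_y}$, and so $\pi_y\beta_y\le\beta_y^2e^{-\beta_y}$. If $d(p,y)<R$, then $\beta_y\le e^{2R}e^{2\alpha\rho(p)}$. Hence, by \eqref{sum},
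\begin{equation}\label{mean}
\sum\pi_y\beta_y\le(S+e^{2R})e^{2\alpha\rho(p)}.
\end{equation}
By \eqref{grad} and \eqref{mean}, the sum in \eqref{Lh} is at most
\[
16e^8(S+e^{2R})e^{-2g_p(x)}\le16e^{12}(S+e^{2R})e^{-2h(x)}.\qedhere
\]
\end{proof}

\begin{Lem}\label{supsol}
Let $\delta=(1-\kappa^2)/2$. There is a constant $A$, depending only on the data, with the following property. For every $1$-quasiconvex set $Q$ there is a supersolution $w$ such that $w=1$ on $Q$ and $w\le Ae^{-\delta\tilde h}$ in $M$, where $\tilde h$ is given by \eqref{crude}.
\end{Lem}

\begin{proof}
Choose $h_0\ge2$ so that $c_1e^{-2h_0}\le\delta$, and define
\[
w=\min\bigl(1,e^{-\delta(h-h_0)}\bigr).
\]
By \eqref{hbounds}, we have $h\le2$ and hence $w=1$ on $Q$. The upper bound for $w$ also follows from \eqref{hbounds}, with $A=e^{\delta(h_0+1+\log S)}$. The set $\{w<1\}=\{h>h_0\}$ does not meet $Q$, and there $\cL[h]\ge\delta$ by Lemma~\ref{lem_main}. Since $|\nabla h|\le1$, we conclude that in this set
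\[
\cL[-w]\ge\delta w\bigl(\cL[h]-\delta|\nabla h|^2\bigr)\ge0.\qedhere
\]
\end{proof}

We can now separate any two points of $\bar M$ by a barrier.

\begin{Lem}\label{lem_polar}
Let $p$ and $x$ be distinct points of $\bar M$ and let $\varepsilon>0$. Then there are open neighborhoods $U$ of $p$ and $V$ of $x$ in $\bar M$ and a supersolution $w$ such that $w=1$ in $U\cap M$ and $w\le\varepsilon$ in $V\cap M$.
\end{Lem}

\begin{proof}
Suppose first that $p\in M(\infty)$, and let $c$ be the unit speed ray from $o$ to $p$. Choose $R>0$ and $\vartheta\in(0,\pi/2)$ so that $x$ belongs to
\[
V=B(o,R)\cup\{x'\in\bar M\setminus\{o\}\colon\sphericalangle_o(x',p)>2\vartheta\}.
\]
For $T>0$, let $U=U(\dot c(T))$ and $Q=Q(\dot c(T))$. If $y\in Q\setminus\{c(T)\}$, then $\sphericalangle_{c(T)}(o,y)\ge\pi/2$, and \eqref{angle} gives $\rho(y)\ge T+d(c(T),y)-\log2$. Applying \eqref{angle} at $o$, we get
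\[
\sin^2\bigl(\tfrac12\sphericalangle_o(p,y)\bigr)\le2e^{-2T}\quad\text{for all }y\in Q.
\]
Thus $\sphericalangle_o(p,y)\le\vartheta$ on $Q$ if $T$ is large. Let $x'\in V\cap M$ and $y\in Q$. Then either $\rho(x')<R$ or $\sphericalangle_o(x',y)\ge\vartheta$. By the triangle inequality in the first case and by \eqref{angle} in the second,
\[
d(x',y)\ge\rho(y)-c_2,\qquad c_2=\max\bigl(R,-2\log\sin(\vartheta/2)\bigr).
\]
Since $\rho\ge T$ on $Q$, we obtain $\tilde h\ge(1-\alpha)T-c_2$ in $V\cap M$. For large $T$, the supersolution of Lemma~\ref{supsol} is therefore as required.

Suppose then that $p\in M$. The function
\[
\psi(r)=\int_r^\infty\frac{e^{\kappa s}}{\sinh s}\,ds
\]
is positive and decreasing, tends to $\infty$ as $r\to0$, and satisfies $\psi''=(\kappa-\coth r)\psi'$. By \eqref{hess}, with $r=d_p$,
\begin{align*}
\cL[-\psi(d_p)]&\ge|\psi'(r)|\min_{0\le t\le1}\bigl((1+t^2)\coth r+(\kappa-\coth r)(1-t^2)-2\kappa t\bigr)\\
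&\ge|\psi'(r)|\min_{0\le t\le1}\bigl(\kappa(1-t)^2+2(1-\kappa)t^2\bigr)\ge0.
\end{align*}
Choose $r_0>0$ so that $x\in V:=\bar M\setminus\bar B(p,r_0)$. Then $w=\min\bigl(1,\varepsilon\psi(d_p)/\psi(r_0)\bigr)$ is a supersolution that is at most $\varepsilon$ in $V\cap M$ and equals $1$ in a small ball $U$ about $p$.
\end{proof}

\begin{corollary}\label{cor_atom}
Let $u_j$ be $\kappa$-discs, let $z_j\in\D$, and suppose that $\mu_{u_j,z_j}$ converges weakly to a measure $\mu$ on $\bar M$. If $\mu(\{p\})>0$, then $u_j(z_j)\to p$. In particular, $\mu$ has at most one atom.
\end{corollary}

\begin{proof}
Otherwise $u_j(z_j)\to x\ne p$ along a subsequence, since $\bar M$ is compact. Take $U$ and $w$ from Lemma~\ref{lem_polar} with $\varepsilon<\mu(\{p\})$. As $U$ is open, Lemma~\ref{lem_comp} gives, along this subsequence,
\[
\mu(\{p\})\le\mu(U)\le\liminf\mu_{u_j,z_j}(U)\le\liminf w(u_j(z_j))\le\varepsilon,
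\]
which is a contradiction.
\end{proof}

\section{Proof of Theorem \ref{ThmMain}}\label{Proof_main}

We normalize the boundary maps by their conformal barycenter, as in \cite{DE}. The Poisson integral of $\varphi_j$ is a continuous map $\bar\D\to\C$ whose boundary values have degree one. Hence it vanishes at some point $a_j\in\D$. Choose $m_j$ with $m_j(0)=a_j$, and replace $u_j$ and $\varphi_j$ by $u_j\circ m_j$ and $\varphi_j\circ m_j$. We then have $\int\varphi_j\,d\omega_0=0$.

Write $\varphi_j(e^{it})=e^{i\theta_j(t)}$ with $\theta_j(0)\in[0,2\pi)$. By Helly's selection theorem, we may assume that $\theta_j$ converges at every point to a non-decreasing function $\theta$ with $\theta(t+2\pi)=\theta(t)+2\pi$. Put $\varphi(e^{it})=e^{i\theta(t)}$ and $f=\gamma\circ\varphi$. Then $u_j|S^1\to f$ pointwise. By dominated convergence,
\begin{equation}\label{limit}
\int\varphi\,d\omega_0=0\quad\text{and}\quad\mu_{u_j,z}\to\mu_z:=f_*\omega_z\ \text{ weakly for each }z\in\D.
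\end{equation}

\emph{Step 1: $\theta$ is continuous.} Suppose that $\theta(t-)<\theta(t+)$ for some $t$. A jump of size $2\pi$ would make $\varphi$ constant outside one point, contrary to \eqref{limit}. So the jump is smaller than $2\pi$, and the points $p_\pm=\gamma(e^{i\theta(t\pm)})$ are distinct. Let $z_k=(1-1/k)e^{it}$. The measures $\omega_{z_k}$ concentrate at $e^{it}$ and are symmetric about this point. Hence $\mu_{z_k}$ converges weakly to the measure that has mass $1/2$ at each of $p_-$ and $p_+$. Weak convergence of probability measures on $\bar M$ is metrizable. By \eqref{limit}, the measures $\mu_{u_{j_k},z_k}$ therefore have the same limit if $j_k$ grows fast enough. This contradicts Corollary~\ref{cor_atom}.

A pointwise convergent sequence of monotone functions with a continuous limit converges uniformly on compact intervals. Thus $u_j|S^1\to f$ uniformly, and $f$ maps $S^1$ continuously onto $\gamma(S^1)$.

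\emph{Step 2: convergence at the boundary.} We claim that
\begin{equation}\label{bdry}
u_{j_k}(z_k)\to f(\zeta)\quad\text{whenever }j_k\to\infty,\ z_k\in\bar\D,\text{ and }z_k\to\zeta\in S^1.
\end{equation}
For points $z_k\in S^1$ this follows from Step 1. For points $z_k\in\D$, Step 1 shows that $\mu_{u_{j_k},z_k}$ converges weakly to the unit mass at $f(\zeta)$, and Corollary~\ref{cor_atom} applies.

It follows that \emph{no subsequence of $u_j$ converges pointwise in $\D$ to a constant $p\in\bar M$}. Indeed, choose $\zeta\in S^1$ with $f(\zeta)\ne p$ and points $z_k\in\D$ tending to $\zeta$. From such a subsequence we could select indices $j_k\to\infty$ with $u_{j_k}(z_k)\to p$, contrary to \eqref{bdry}.

\emph{Step 3: $\theta$ is strictly increasing.} If $\theta$ were constant on an interval, then all the measures $\mu_z$, $z\in\D$, would have an atom at one and the same point $p$. By \eqref{limit} and Corollary~\ref{cor_atom}, we would have $u_j(z)\to p$ for every $z\in\D$, which Step 2 excludes. Hence $f$ is a homeomorphism onto $\gamma(S^1)$.

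\emph{Step 4: convergence in the interior.} By Lemma~\ref{lem_schwarz}, the distances $d(u_j(z),u_j(0))$ are bounded for each $z\in\D$. If a subsequence of $u_j(0)$ converged to a point of $M(\infty)$, then $u_j(z)$ would converge along it to the same point for all $z\in\D$. Step 2 excludes this as well. So $u_j(0)$ stays in a compact subset of $M$. By Lemma~\ref{lem_schwarz} and the Arzel\`a-Ascoli theorem, a subsequence of $u_j$ converges locally uniformly to a map $u\colon\D\to M$. In normal coordinates at $o$, the Laplacians of the components of $u_j$ are locally uniformly bounded, by \eqref{kdisc} and Lemma~\ref{lem_schwarz}. Interior elliptic estimates then give local $C^{1,1/2}$ bounds, and the convergence is $C^1$ on compact sets.

Set $u=f$ on $S^1$. In view of \eqref{bdry}, we have $u_{j_k}(z_k)\to u(z)$ whenever $z_k\to z$ in $\bar\D$ and $j_k\to\infty$ within the chosen subsequence. Since $\bar\D$ is compact, this implies that $u$ is continuous on $\bar\D$ and that the convergence is uniform. Theorem~\ref{ThmMain} is proved.\qed

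\section{Proofs of Theorem \ref{thm1}, Corollary \ref{corH}, and Theorem \ref{thmQI}}\label{Proof_appl}

We shall use Morrey's theorem \cite{Mo}. It states that a smooth contractible Jordan curve in a homogeneously regular Riemannian manifold bounds a map that minimizes both energy and area among continuous $W^{1,2}$ maps of $\bar\D$ parametrizing the curve monotonically, and that this map is smooth, conformal, and harmonic in $\D$.

Although $M$ need not be homogeneously regular, the theorem applies to a smooth Jordan curve in a ball $\bar B(o,R)$ by the following standard device. Write the metric as $dr^2+g_r$ in polar coordinates and replace it by $dr^2+g_{\chi(r)}$. Here $\chi$ is smooth and non-decreasing, $\chi(r)=r$ for $r\le R+1$, and $\chi$ is constant for large $r$. The new metric has a cylindrical end and is homogeneously regular. Since $g_r$ increases with $r$, the radial retraction onto $\bar B(o,R)$ is $1$-Lipschitz for both metrics, and it strictly lowers the energy of a competitor that leaves the ball. Hence Morrey's solution lies in $\bar B(o,R)$ and is minimizing also in $M$.

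\begin{proof}[Proof of Theorem~\ref{thm1}]
By Example~\ref{ex1}, condition \eqref{V} holds with some $\sigma<2$. Let $\gamma\colon S^1\to\Gamma$ be a homeomorphism. Since $\bar M$ is a closed ball and $n\ge3$, the map $\gamma$ is a uniform limit of smooth embeddings $\gamma_j\colon S^1\to M$. Let $u_j$ be Morrey's solution for $\gamma_j$. After reparametrizing and passing to a subsequence, we obtain from Theorem~\ref{ThmMain} a limit $u$ that maps $S^1$ homeomorphically onto $\Gamma$. In $\D$ the limit is conformal, weakly harmonic, and $C^1$. Hence it is smooth, and $u_j\to u$ smoothly on compact subsets of $\D$. So $u$ is a minimal disc spanning $\Gamma$.

Let $r<1$ and let $v\colon\bar\D_r\to M$ be a Lipschitz map that agrees with $u$ on $\partial\D_r$. The segments $[u(z),u_j(z)]$, $|z|=r$, form an annulus whose area tends to $0$. Attaching this annulus to $v$ gives a competitor for $u_j|\bar\D_r$. Therefore
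\[
\Area(u|\D_r)=\lim\Area(u_j|\D_r)\le\Area(v),
\]
and $u$ has least area.

Now let $n=3$ and $\Gamma\subset M(\infty)$. Identify $M(\infty)$ with the unit sphere of $T_oM$, and let $\psi$ map $\D$ conformally onto a component of the complement of $\Gamma$. By Carath\'eodory's theorem, $\psi$ extends to a homeomorphism of the closures. We may thus take
\[
\gamma=\psi|S^1,\qquad\gamma_j(\zeta)=\exp_o\bigl(j\,\psi((1-1/j)\zeta)\bigr),\quad j\ge2.
\]
Meeks and Yau \cite{MY} proved that Morrey's solution for a contractible Jordan curve in the boundary of a compact convex $3$-manifold is an embedding. Hence each $u_j$ is an embedded stable minimal disc with boundary in $\partial B(o,j)$.

By Schoen's estimate \cite{Sc}, the second fundamental form of a stable minimal disc in a $3$-manifold is bounded, at distance at least $1$ from the boundary, in terms of the nearby ambient geometry. Thus the Gauss curvatures $K_j$ of the discs $u_j$ are locally uniformly bounded in $\D$, and so are the functions
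\[
\Delta\log|\partial_1u_j|=-K_j|\partial_1u_j|^2.
\]
The functions $\log|\partial_1u_j|$ are locally uniformly bounded from above. They converge at any point where $du\ne0$, and such points exist since $u$ is not constant. By Harnack's inequality they are locally uniformly bounded from below. Hence $u|\D$ is an immersion.

Suppose that $u(z)=u(z')$ for distinct points $z,z'\in\D$. The two sheets through this point are smooth limits of disjoint surfaces. So they are tangent, and locally one of them lies on one side of the other. By the strong maximum principle they coincide near the point. Since $u|\D$ is proper, it follows that $u(\D)$ is an embedded surface and that $u\colon\D\to u(\D)$ is a finite covering. Its deck transformations are conformal or anticonformal, and thus form a finite group of isometries acting freely on $\hyp^2$. Every finite group of isometries of $\hyp^2$ has a fixed point, so the group is trivial. Hence $u|\D$ is an embedding. As $u(\D)\subset M$ and $u(S^1)\subset M(\infty)$, the map $u$ is injective on $\bar\D$.
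\end{proof}

\begin{proof}[Proof of Corollary~\ref{corH}]
We use the existence theorem of Gulliver \cite{Gu} and Hildebrandt and Kaul \cite{HK} in the following form. If $\sect\le-1$ and $\sup|H|<\coth R$ in a closed ball of radius $R$ in a $3$-dimensional Cartan-Hadamard manifold, then every smooth Jordan curve in the open ball bounds a conformal solution of \eqref{Hsys} that is continuous on $\bar\D$ and parametrizes the curve monotonically. Since $\kappa<1<\coth R$ for all $R$, this applies to smooth Jordan curves $\gamma_j$ in $M$ that converge uniformly to a parametrization of the given curve. The solutions are $\kappa$-discs, and Theorem~\ref{ThmMain} provides a limit $u$. By $C^1$ convergence, $u$ is a conformal weak solution of \eqref{Hsys}. It is smooth in $\D$ by elliptic regularity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmQI}]
The letters $C$ and $L$ denote constants that depend only on the quantities listed in the theorem, and $C$ may change from line to line. Let $\gamma\colon S^1\to\Gamma$ be the boundary map of $\Theta$, and write $u|S^1=\gamma\circ\varphi$ with a homeomorphism $\varphi$ of $S^1$. Fix $z\in\D$ and put $x=u(z)$. Divide $S^1$ into four consecutive closed arcs $I_1,\dots,I_4$ with $\omega_z(I_i)=1/4$. Let $W_i\subset\hyp^2$ be the closed half-plane with ideal boundary $\varphi(I_i)$, and let $Y_i$ be the closure of $\Theta(W_i)$ in $M$. By the stability of quasigeodesics \cite[Theorem III.H.1.7]{BrH}, each $Y_i$ is $L$-quasiconvex.

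We claim that $\ell:=d(x,Y_i)\le C$. We may assume that $\ell>L+4$. Let $p\in Y_i$ be a nearest point to $x$, let $q\in[x,p]$ satisfy $d(q,p)=L+4$, and let $v\in T_qM$ be the unit vector pointing to $p$. Lemma~\ref{lem_proj}, applied at $q$, gives
\[
\sin\bigl(\tfrac12\sphericalangle_q(p,y)\bigr)\le e^{-1}<\sin(\pi/4)\quad\text{for all }y\in Y_i.
\]
Hence $U(v)$ contains the closure of $Y_i$ in $\bar M$, and in particular it contains $u(I_i)$. By Example~\ref{ex2}, we may apply Lemma~\ref{supsol} to $Q(v)$ with the base point $o=x$. Then $\tilde h(x)=(1-\alpha)(\ell-L-4)$, and Lemma~\ref{lem_comp} gives
\[
\tfrac14\le\mu_{u,z}\bigl(U(v)\bigr)\le Ae^{-\delta(1-\alpha)(\ell-L-4)}.
\]
The claim follows.

Thus there are points $a_i\in W_i$ with $d(\Theta(a_i),u(z))\le C$, and their mutual distances in $\hyp^2$ are at most $C$. The distances $s=d(W_1,W_3)$ and $s'=d(W_2,W_4)$ between opposite sides of an ideal quadrilateral satisfy $\sinh(s/2)\sinh(s'/2)=1$. As both are at most $C$, we obtain
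\begin{equation}\label{quad}
1/C\le d(W_1,W_3)\le C.
\end{equation}
Since $z$ and the division were arbitrary, $\varphi$ sends every quadruple with the cross-ratio of a square to a quadruple whose cross-ratio stays away from the degenerate values. This is the quasisymmetry condition of Beurling and Ahlfors. Their extension $\Phi$ of $\varphi$ is then a $C$-bi-Lipschitz homeomorphism of $\hyp^2$; see \cite[Chapter IV]{Ah2}.

The point $z$ lies within distance $1$ of the geodesic joining the end points of each $I_i$. By the stability of quasigeodesics, $d(\Phi(z),W_i)\le C$. By \eqref{quad}, the set of points within distance $C$ of both $W_1$ and $W_3$ has uniformly bounded diameter. It contains $\Phi(z)$ and $a_1$, and therefore $d(\Theta(\Phi(z)),u(z))\le C$.
\end{proof}

\section{Proof of Theorem \ref{thmSharp}}\label{Proof_sharp}

In this section $x,y$, and $t$ are real coordinates. Put $\nu=\lambda/4>1$, and fix $a\in(0,10^{-3})$ so that $c:=40a\le\nu-1$. Let $\Psi\colon\R\to[0,\infty)$ be a smooth convex function such that
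\[
\Psi(q)=0\ \text{ for }q\le0,\qquad\Psi'(q)=a^{-1}(q/a)^{\nu-1}\ \text{ for }q\ge a.
\]
With $x_+=\max(x,0)$, set
\[
q=(1+a)x_+^2-a(x^2+t^2),\qquad G=e^{\Psi(q)}.
\]
Let $M=\{(x,y,t)\in\R^3\colon t>0\}$, with the base point $o=(0,0,1)$ and the metric
\begin{equation}\label{metric}
\frac{dx^2+G^2dy^2+dt^2}{t^2}.
\end{equation}
We have $q=x^2-at^2$ for $x\ge0$, and $G=1$ for $x\le\sqrt a\,t$. So the metric is smooth. It dominates the hyperbolic metric and is therefore complete.

\begin{Lem}\label{lem_curv}
The metric \eqref{metric} satisfies $-Ce^{\lambda\rho}\le\sect\le-1$ for some constant $C$.
\end{Lem}

\begin{proof}
The manifold $M$ is a warped product over the half-plane $\hyp^2=\{(x,t)\colon t>0\}$, with fiber $\R$ and warping function $g=G/t$. By the curvature formula of \cite{BO}, each sectional curvature is a convex combination of $-1$ and a number $-g''/g$, where the primes denote derivatives along a unit speed geodesic of $\hyp^2$. Along such a geodesic, with arc length $s$, we have $(1/t)''=1/t$, and both $x$ and $x^2+t^2$ are affine functions of the parameter $\tau=\int t^2\,ds$. Hence $q$ is a convex function of $\tau$, and so is $G$. Therefore
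\[
g''-g=t\,(G'/t^2)'=t^3\,\frac{d^2G}{d\tau^2}\ge0,
\]
which proves the upper bound.

For the lower bound it suffices to consider points with $q>0$. There $t\le x/\sqrt a$. Since $|x'|,|t'|,|x''|$, and $|t''|$ are at most $t$, we have $q+|q'|+|q''|\le Cx^2$. Moreover, $\Psi'(q)+\Psi''(q)\le C(1+q)^{\nu-1}$. Thus
\[
\frac{g''}{g}=1+\Psi'(q)\Bigl(q''-\frac{2t'q'}{t}\Bigr)+\bigl(\Psi''(q)+\Psi'(q)^2\bigr)(q')^2\le C(1+x^2)^{2\nu}.
\]
The projection $M\to\hyp^2$ is $1$-Lipschitz, and so
\[
e^\rho\ge\cosh\rho\ge\frac{1+x^2+t^2}{2t}\ge\sqrt{1+x^2}.
\]
Hence $g''/g\le Ce^{4\nu\rho}$.
\end{proof}

The metric is hyperbolic near the half-space $\{x\le0\}$, which contains $o$. So the closure of this half-space in $\bar\hyp^3$ embeds in $\bar M$. Let $\xi\in M(\infty)$ be the end point of the ray that goes vertically upwards from $o$.

\begin{Lem}\label{lem_xi}
Every sequence in $M$ whose Euclidean norms tend to $\infty$ converges to $\xi$.
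\end{Lem}

\begin{proof}
The Hessian of $1/t$ in $M$ equals $1/t$ times the metric on vectors tangent to $\hyp^2$, and it has no mixed terms. On a unit vector tangent to the fiber its value is
\[
\langle\nabla\log g,\nabla(1/t)\rangle=1/t+2at\Psi'(q)\ge1/t.
\]
Consider a unit speed ray from $o$ that makes an angle $\vartheta>0$ with the upward direction. Along it $(1/t)''\ge1/t$, and hence
\[
1/t\ge\cosh s-\cos\vartheta\sinh s\ge\tfrac12(1-\cos\vartheta)e^s.
\]
The Euclidean speed of the ray is at most $t$, so its Euclidean length is at most $2/(1-\cos\vartheta)$. Therefore the points of the given sequence are seen from $o$ at angles $\vartheta\to0$. As they leave every compact set, they converge to $\xi$.
\end{proof}

We look for a minimal surface of the form $\Sigma=\{t=\eta(x)\}$. Its area per unit length in $y$ is $\int G\eta^{-2}\sqrt{1+(\eta')^2}\,dx$. Writing $p=-\eta'$, we find that $\Sigma$ is minimal if and only if
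\begin{equation}\label{ode}
p'=2(1+p^2)\Bigl(\frac1\eta+\Psi'(q)(a\eta-xp)\Bigr),\qquad q=q(x,\eta(x)).
\end{equation}
Let $\eta$ be the maximal positive solution with $\eta(0)=1$ and $p(0)=0$. For $x\le0$ the equation has the first integral $\eta^2\sqrt{1+p^2}=1$. Hence the left part of the graph has finite Euclidean length and reaches $t=0$ at $x=-x_1$, where $x_1=\int_0^1s^2(1-s^4)^{-1/2}\,ds$. The right part behaves differently.

\begin{Lem}\label{lem_ode}
The solution $\eta$ exists on $[0,\infty)$. On this interval $0<\eta\le1$, and $p$ is bounded.
\end{Lem}

\begin{proof}
Since $p'>0$ wherever $p=0$, we have $p>0$ and $\eta<1$ for $x>0$. Put $x_0=\sqrt{2a}$. If $\Psi'(q)\ne0$, then $x>\sqrt a\,\eta$. Hence $\Psi'(q)(a\eta-xp)\le0$ wherever $p\ge\sqrt a$, and so $p'\le8$ wherever $\sqrt a\le p\le1$ and $\eta\ge1/2$. As long as $x\le x_0$, $p\le1$, and $\eta\ge1/2$, we therefore have
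\[
p\le\sqrt a+8x_0<13\sqrt a<1\quad\text{and}\quad\eta>1-19a>1/2.
\]
Thus the solution exists on $[0,x_0]$, and $x_0p(x_0)<19a<c\,\eta(x_0)$.

We show that the inequality $xp<c\eta$ persists for $x\ge x_0$. For such $x$ we have $q\ge x^2-a\ge a(x/x_0)^2$, and hence
\[
\Psi'(q)\ge a^{-1}(x/x_0)^{2\nu-2}\ge a^{-1}(x/x_0)^{2c}.
\]
As long as $xp\le c\eta$, integration gives
\begin{equation}\label{etalow}
\eta\ge\tfrac12(x/x_0)^{-c}.
\end{equation}
At a first point where $xp=c\eta$, equation \eqref{ode} would yield
\[
p'=2(1+p^2)\eta\bigl(\eta^{-2}-39a\Psi'(q)\bigr)\le2(1+p^2)\eta\,(4-39)(x/x_0)^{2c}\le-70\eta.
\]
Since $c/x^2\le c/x_0^2=20$, we would get
\[
(xp-c\eta)'=(1+c)p+xp'\le x\eta\bigl(20(1+c)-70\bigr)<0,
\]
which is impossible at such a point. So $0<p<c/x_0$ and \eqref{etalow} hold for $x\ge x_0$ as long as the solution exists. It therefore exists for all $x\ge0$.
\end{proof}

We now complete the proof of Theorem~\ref{thmSharp}. The surface
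\[
\Sigma=\{(x,y,\eta(x))\colon x>-x_1,\ y\in\R\}
\]
is minimal and properly embedded. Its induced metric is
\[
(G/\eta)^2(dr^2+dy^2),\qquad dr=G^{-1}\sqrt{1+p^2}\,dx.
\]
The left part of the graph of $\eta$ has finite length. For $x\ge x_0$, the function $p$ is bounded and $G\ge\exp\bigl((x/x_0)^2-1\bigr)$ on $\Sigma$. Hence $r$ ranges over a bounded interval $(r_-,r_+)$, and $\Sigma$ is conformally the strip $(r_-,r_+)\times\R$.

Identify $\D$ conformally with this strip. Then $\bar\D$ becomes the closed strip with its two ends added. Let $u\colon\D\to\Sigma$ be the resulting conformal parametrization. It extends continuously to the side $r=r_-$, where it takes the values $(-x_1,y,0)\in M(\infty)$. By Lemma~\ref{lem_xi}, it extends continuously, with the constant value $\xi$, to the side $r=r_+$ and to the two ends. Thus $u$ is a minimal disc, and $u|S^1$ runs monotonically once around the Jordan curve
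\[
\Gamma=\{(-x_1,y,0)\colon y\in\R\}\cup\{\xi\}
\]
while collapsing an arc to $\xi$. This is the first assertion of the theorem.

Finally, let $\sigma>2$ and choose $\lambda\in(4,2\sigma)$. Then $M$ satisfies \eqref{V}, by Lemma~\ref{lem_curv} and Example~\ref{ex1}. Suppose that the conclusion of Theorem~\ref{ThmMain} holds for the constant sequence $u_j=u$. Then, along a subsequence, $u\circ m_j$ converges uniformly to a map $v$ that is injective on $S^1$ and has $v(0)\in M$. Since $u|\D$ is proper, the points $m_j(0)$ stay in a compact subset of $\D$. So a further subsequence of $m_j$ converges uniformly on $\bar\D$ to an automorphism $m$. But then $v=u\circ m$ is constant on an arc of $S^1$, a contradiction.\qed

\end{document}
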